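# Quantum Schubert polynomials and cancellation-free formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that quantum Schubert polynomials have a cancellation-free combinatorial formula if and only if UP = PP. Hence they have none unless the polynomial hierarchy collapses, and this remains true for 321-avoiding permutations and for every choice of basis in the $x$ variables. The reason is that every GapP function occurs exactly as the coefficient of a squarefree monomial in a quantum Schubert polynomial. The proof rests on a product formula for certain quantum corrections in terms of minors of the generic Toeplitz matrix.

## §1. Introduction

The quantum Schubert polynomials $\widetilde{\mathfrak S}_w\in\mathbb Z[x,q]$ of Fomin, Gelfand and Postnikov [FGP] (see also [KM]) represent the Schubert classes in the quantum cohomology of the flag variety. At $q=0$ they become the Schubert polynomials $\mathfrak S_w$. The coefficients of $\mathfrak S_w$ count compatible sequences [BJS], and their vanishing can be decided in polynomial time [ARY].

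The quantum corrections have coefficients of both signs. Le, Ouyang, Tao, Restivo and Zhang [LOTRZ] single out the irregularity of these signs as a major difficulty. They express $\widetilde{\mathfrak S}_w$ as a signed sum over quantum bumpless pipe dreams, but terms in their sum cancel. Whether there is a formula without cancellation has remained open.

This paper has two aims:

- to compute a family of quantum corrections in closed form;
- to use this computation to answer the question about cancellation.

As in [P], a combinatorial formula means a sum over objects that can be recognized and weighed in polynomial time (Definition 2). Write $[q^d]\widetilde{\mathfrak S}_w\in\mathbb Z[x]$ for the coefficient of $q^d$. Our results are the following.

- Let $f$ be a GapP function, that is, a difference of two #P functions. From an input $\xi$ one can construct in polynomial time a 321-avoiding permutation $w$ and a squarefree monomial $Q$ in the $q_l$ such that
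$$[Q]\,\widetilde{\mathfrak S}_w=f(\xi)\,\prod_R\ \sum_{l\in R}(x_l+x_{l+1}),$$
where $R$ ranges over the maximal runs of consecutive indices in $Q$ (Theorem 3).
- Vanishing of a coefficient of $\widetilde{\mathfrak S}_w$ is $\mathrm{C_=P}$-complete, and positivity is PP-complete (Corollary 1).
- A cancellation-free formula for the monomial expansion exists if and only if UP = PP (Theorem 4). So the use of a complexity hypothesis cannot be avoided.
- A cancellation-free formula in any other basis of $\mathbb Z[x]$ also collapses the polynomial hierarchy (Corollary 2).

The closest earlier result of this kind is due to Ikenmeyer, Pak and Panova [IPP]. They proved $\mathrm{C_=P}$-completeness and PP-completeness for vanishing and positivity of symmetric group characters. From this they deduced that the absolute values of the characters have no combinatorial interpretation unless the hierarchy collapses. We take this strategy from them.

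Section 2 contains the preliminaries, Section 3 the product formula, and Section 4 the reduction. The main results are deduced in Section 5.

## §2. Quantum Schubert polynomials

### (2.1) Definitions

Let $G_r$ be the tridiagonal matrix of Givental and Kim [GK]. It has diagonal $x_1,\dots,x_r$, superdiagonal $q_1,\dots,q_{r-1}$, and all subdiagonal entries equal to $-1$. Put $X_r=(x_1,\dots,x_r)$ and
$$\det(1+tG_r)=\sum_k\widetilde e_k(X_r)\,t^k .$$
With $\deg x_l=1$ and $\deg q_l=2$, the polynomial $\widetilde e_k(X_r)$ is homogeneous of degree $k$. At $q=0$ it is the elementary symmetric polynomial $e_k(X_r)$.

The finite products $e_{k_1}(X_1)e_{k_2}(X_2)\cdots$ with $0\le k_r\le r$ form a basis of $\mathbb Z[x_1,x_2,\dots]$; see [FGP].

**Definition 1** ([FGP]). *Quantization is the linear map given on this basis by*
$$e_{k_1}(X_1)e_{k_2}(X_2)\cdots\ \longmapsto\ \widetilde e_{k_1}(X_1)\widetilde e_{k_2}(X_2)\cdots .$$
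*The quantum Schubert polynomial $\widetilde{\mathfrak S}_w$ is the image of $\mathfrak S_w$.*

Let $\partial_r$ be the divided difference in $x_r,x_{r+1}$. Recall from [M] that $\mathfrak S_{\rm id}=1$ and that $\mathfrak S_w$ is homogeneous of degree $\ell(w)$. Moreover, $\partial_r\mathfrak S_w$ equals $\mathfrak S_{ws_r}$ if $w(r)>w(r+1)$, and is zero otherwise.

### (2.2) A determinantal formula

Let $A=\{a_1<\dots<a_n\}$ and $B=\{b_1<\dots<b_n\}$ be sets of nonnegative integers. Write $A\ge B$ if $a_j\ge b_j$ for all $j$. In this case let $w(A,B)$ be the permutation that sends $a_j+1$ to $b_j+1$ for each $j$ and is increasing on the remaining positions. It is a union of two increasing subsequences, so it avoids 321.

**Proposition 1.** *If $A\ge B$, then*
$$\widetilde{\mathfrak S}_{w(A,B)}=\det\big(\widetilde e_{a_j-b_i}(X_{a_j})\big)_{1\le i,j\le n}.\tag{2.1}$$

Formulas of this kind are known. The Grassmannian case is Kirillov's quantum Nägelsbach–Kostka formula [K, Theorem 1]. For 321-avoiding permutations see [BJS], [HJLM] and [LRYZ]. We include a proof of the form that we need.

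*Proof.* Fix $B$. For any $n$-element set $A$ put $D(A)=\det(e_{a_j-b_i}(X_{a_j}))$. Then $D(B)=1$, and $D(A)=0$ unless $A\ge B$.

We have $\partial_re_k(X_r)=e_{k-1}(X_{r-1})$, while $e_k(X_a)$ is symmetric in $x_r,x_{r+1}$ for $a\ne r$. Hence $\partial_rD(A)=0$ unless
$$r\in A,\qquad r-1\notin A.\tag{2.2}$$
If (2.2) holds, then $\partial_rD(A)=D(A')$, where $A'$ is $A$ with $r$ replaced by $r-1$.

Now let $A\ge B$ and $w=w(A,B)$. We have $w(p)\le p$ for $p\in A+1$, and $w(p)\ge p$ for all other $p$. So a descent at $r$ forces (2.2). Suppose (2.2) holds, with $r=a_j$.

- If $a_j>b_j$, then $w(r+1)\le r\le w(r)$. Thus $r$ is a descent, and $ws_r=w(A',B)$.
- If $a_j=b_j$, then $w$ preserves $\{1,\dots,r\}$. Thus $r$ is not a descent, and also $D(A')=0$.

By induction on $\sum a_j$, every $\partial_r$ kills $D(A)-\mathfrak S_w$, so this difference is constant. For $A\ne B$ both polynomials have constant term zero. Hence $D(A)=\mathfrak S_w$.

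The $a_j$ are distinct, so each nonzero term of $D(A)$ is, up to sign, one of the basis elements in Definition 1. Quantizing term by term gives (2.1). ∎

### (2.3) Counting classes

A function is in #P if it counts the binary words of a given polynomial length that pass a polynomial-time test. The class GapP consists of the differences of two #P functions. It is closed under products, and under sums indexed by words of polynomial length [FFK].

The sets $\{\xi:f(\xi)=0\}$ with $f\in\mathrm{GapP}$ form the class $\mathrm{C_=P}$, and the sets $\{\xi:f(\xi)>0\}$ form PP. A set is in UP if its characteristic function is in #P.

We have $\mathrm{UP}\subseteq\mathrm{NP}\subseteq\mathrm{PP}$, and PP is closed under complement. So either of the equalities UP = PP and NP = PP collapses the polynomial hierarchy PH to NP. We also use Toda's theorem $\mathrm{PH}\subseteq\mathrm P^{\#\mathrm P}$ [T].

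Permutations are always given in one-line notation.

**Definition 2.** *A combinatorial formula for a class $\mathcal W$ of permutations is a polynomial-time algorithm with the following properties. Given $w\in\mathcal W\cap S_\nu$ and a binary word of a fixed polynomial length in $\nu$, it either rejects the word or assigns it a weight $\pm x^aq^d$. The weights of the accepted words sum to $\widetilde{\mathfrak S}_w$.*

*The formula is cancellation-free if, for each $w$, no monomial occurs with both signs.*

Sums over pipe dreams, tableaux, lattice paths or chains in the Bruhat order are of this form. In particular, [LOTRZ, §3] writes $\widetilde{\mathfrak S}_w$, for every $w\in S_\nu$, as a sum of signed monomials over the quantum bumpless pipe dreams of $w$. These are tilings of a $\nu\times\nu$ grid whose validity and weight can be read off in polynomial time. Consequently the function
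$$c_w(a,d):=[x^aq^d]\,\widetilde{\mathfrak S}_w$$
belongs to GapP.

## §3. Quantum corrections and Toeplitz minors

### (3.1) The product formula

**Definition 3.** *A quadruple $(n,I,J,S)$ is admissible if $I,J\subseteq\{0,\dots,n-1\}$, the set $S=\{s_1<\dots<s_N\}$ consists of positive integers, and*
$$|I|=|J|=N,\qquad \max I<\min J,\qquad \sum S=\sum J-\sum I .$$
*For indeterminates $z_1,z_2,\dots$ put*
$$T(I,J,S)=[z_{s_1}\cdots z_{s_N}]\ \det(z_{j-i})_{i\in I,\,j\in J},$$
*with rows and columns in increasing order.*

Fix an admissible quadruple, and put $m=\sum_b(s_b+1)$. Cut $\{1,\dots,m\}$ into consecutive intervals $P_1,\dots,P_N$ with $|P_b|=s_b+1$. Set
$$Q_b=\prod_{l,\,l+1\in P_b}q_l,\qquad Q=Q_1\cdots Q_N,\qquad L_b=\sum_{l,\,l+1\in P_b}(x_l+x_{l+1}).$$
Next put
$$K=\{2i:0\le i<n,\ i\notin I\}\ \cup\ \{2j+1:j\in J\}.$$
This set arises from $\{0,2,\dots,2n-2\}$ by increasing some elements. We may therefore define
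$$w=w\big(m+K,\ m+\{0,2,\dots,2n-2\}\big)\in S_{m+2n}.$$

Let $\pi:\{0,\dots,n-1\}\to K$ send $i\notin I$ to $2i$, and map $I$ increasingly onto $2J+1$. Put
$$\eta=(-1)^{\operatorname{inv}(\pi)+\sum J-\sum I}.$$
This sign does not depend on $S$.

**Theorem 1.** *For every admissible quadruple,*
$$[Q]\,\widetilde{\mathfrak S}_w=\eta\;T(I,J,S)\;L_1\cdots L_N.\tag{3.1}$$

**Example 1.** Let $n=2$, $I=\{0\}$ and $J=S=\{1\}$. Then $w=124635$ and $\eta=T=1$. By (2.1),
$$\widetilde{\mathfrak S}_w=\widetilde e_2(X_4)\,\widetilde e_1(X_5)-\widetilde e_3(X_5).$$
The coefficient of $q_1$ is $(x_1+\dots+x_5)-(x_3+x_4+x_5)=x_1+x_2$, as (3.1) predicts.

**Example 2.** Let $n=5$, $I=\{0,1\}$ and $J=\{2,4\}$. The minor is $z_2z_3-z_1z_4$, and $\eta=-1$. Both $S=\{2,3\}$ and $S=\{1,4\}$ give
$$w=(1,2,3,4,5,6,7,9,11,13,15,8,10,12,17,14,16).$$
Theorem 1 yields
$$[q_1q_2q_4q_5q_6]\,\widetilde{\mathfrak S}_w=-(x_1+2x_2+x_3)(x_4+2x_5+2x_6+x_7),$$
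$$[q_1q_3q_4q_5q_6]\,\widetilde{\mathfrak S}_w=(x_1+x_2)(x_3+2x_4+2x_5+2x_6+x_7).$$

### (3.2) Two lemmas

Put $W_k(t)=\prod_{l=1}^k(1+x_{m+l}t)$. For a power series $H(t)$ define
$$\mathcal D(H)=\det\big([t^k]\;t^{2i}W_k(t)H(t)\big)_{0\le i<n,\ k\in K}.$$

**Lemma 1.** *If $V=1+v_1t^2+v_2t^4+\cdots$ is even, then $\mathcal D(VH)=\mathcal D(H)$.*

*Proof.* Multiplying $H$ by $V$ adds to row $i$ the sum, over $h\ge1$, of $v_h$ times row $i+h$. Here rows of index at least $n$ are zero, because $k\le 2n-1$. This is a unitriangular row operation. ∎

Lemma 1 is a flagged form of a classical property of Hurwitz matrices [G, Chapter XV]. The same property explains why staircase skew Schur functions involve only odd power sums (compare [AS]).

**Lemma 2.** *Let $F=\det(1+tG_{s+1})$ with $s\ge1$, and let $V$ be the even part of $F$ as a polynomial in $t$. Write*
$$F/V=1+\sum_{h\ge0}o_h\,t^{2h+1}.$$
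*Then $o_h$ is homogeneous of degree $2h+1$, each of its monomials has positive degree in $x$, and*
$$[q_1\cdots q_s]\,o_s=(-1)^s\sum_{l=1}^s(x_l+x_{l+1}).$$

*Proof.* Homogeneity is clear. Since $\deg q_l=2$, each monomial of $o_h$ has odd degree in $x$. Likewise $[q_1\cdots q_s]o_s$ is linear in $x$.

Let $M=G_{s+1}|_{x=0}$. Modulo terms of degree at least two in $x$,
$$V\equiv\det(1+tM),\qquad F\equiv\det(1+tM)\Big(1+t\sum_l x_l\,\big((1+tM)^{-1}\big)_{ll}\Big).$$
So the part of $o_s$ that is linear in $x$ equals $\sum_lx_l(M^{2s})_{ll}$.

The entry $(M^{2s})_{ll}$ is a sum over closed walks from $l$ in the path with vertices $1,\dots,s+1$. A step $p\to p+1$ has weight $q_p$, and a step $p+1\to p$ has weight $-1$. A walk contributes to $q_1\cdots q_s$ exactly when it crosses each edge once in each direction, and then it contributes $(-1)^s$. There is one such walk from each endpoint, and there are two from each interior vertex. ∎

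### (3.3) Proof of Theorem 1

Set to zero every $q_l$ that does not divide $Q$. This does not change the coefficient of $Q$. The matrix $G_{m+k}$ becomes block diagonal, so
$$\det(1+tG_{m+k})=W_k\,F_1\cdots F_N,$$
where $F_b$ is the determinant of the block of $1+tG_m$ indexed by $P_b$. By Proposition 1, the specialized $\widetilde{\mathfrak S}_w$ equals $\mathcal D(F_1\cdots F_N)$.

Let $o_{b,h}$ be the coefficients that Lemma 2 attaches to $F_b$. They involve only the variables of the block $P_b$. For new indeterminates $y_{b,h}$ put
$$\Phi=\mathcal D\Big(\prod_{b=1}^N\big(1+\sum_{h\ge0}y_{b,h}t^{2h+1}\big)\Big).$$
This is a polynomial in the $y_{b,h}$ and in $x_{m+1},x_{m+2},\dots$. By Lemma 1, the specialized $\widetilde{\mathfrak S}_w$ is obtained from $\Phi$ by substituting $y_{b,h}=o_{b,h}$.

The degree of $\widetilde{\mathfrak S}_w$ is
$$\sum_{j\in J}(2j+1)-\sum_{i\in I}2i=2\sum S+N=\deg Q+N .$$
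So $[Q]\widetilde{\mathfrak S}_w$ has degree exactly $N$ in $x$.

Consider a monomial of $\Phi$ that contributes to the coefficient of $Q$. Since $Q_b\ne1$, it contains some $y_{b,h}$ for each $b$. By Lemma 2, each such factor contributes at least one to the degree in $x$. Hence the monomial has exactly one factor $y_{b,h}$ for each $b$ and no other factors. Each factor contributes $Q_b$ times a linear form, which forces $h=s_b$. Lemma 2 now gives
$$[Q]\,\widetilde{\mathfrak S}_w=\big([y_{1,s_1}\cdots y_{N,s_N}]\,\Phi\big)\prod_{b=1}^N(-1)^{s_b}L_b.\tag{3.2}$$

To compute the first factor, put $y_{b,s_b}=z_{s_b}$, and set all other variables of $\Phi$ to zero. Put $z_h=0$ for $h\notin S$. Then $W_k=1$, and the argument of $\mathcal D$ is $\prod_{s\in S}(1+z_st^{2s+1})$. By Lemma 1 we may divide it by its even part. The quotient is $1+\sum_hR_ht^{2h+1}$, where
$$R_h=z_h+(\text{terms of degree at least three in } z).$$

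For this quotient, column $2i$ of the matrix defining $\mathcal D$ is the $i$-th unit vector. Column $2j+1$ has the entry $R_{j-i}$ in row $i$, with $R_h=0$ for $h<0$. So the determinant equals
$$(-1)^{\operatorname{inv}(\pi)}\det(R_{j-i})_{i\in I,\,j\in J}.$$
Its part of degree $N$ in $z$ is $(-1)^{\operatorname{inv}(\pi)}\det(z_{j-i})$. The first factor in (3.2) is therefore $(-1)^{\operatorname{inv}(\pi)}T(I,J,S)$, and (3.1) follows. ∎

## §4. Toeplitz minors and signed counting

The number $T(I,J,S)$ is a signed count of numerical matchings with distinct numbers. The existence problem for such matchings is NP-complete [HWW]. Here we need to control the exact count and every sign.

**Theorem 2.** *Let $f\in\mathrm{GapP}$. From an input $\xi$ one can construct in polynomial time admissible quadruples $(n,I,J,S^+)$ and $(n,I,J,S^-)$, with all numbers written in unary, such that*
$$T(I,J,S^+)=f(\xi),\qquad T(I,J,S^-)=-f(\xi).$$

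The proof occupies the rest of this section.

### (4.1) Signed packings

Let $\mathcal F$ be an indexed family of subsets of a finite set $U$. A *packing* is a subfamily whose members are pairwise disjoint. Put
$$Z(\mathcal F)=\sum_{\text{packings }\mathcal P}\ \prod_{v\in\mathcal P}(-1)^{|v|-1}.$$

**Lemma 3.** *From $\xi$ one can construct in polynomial time a family $\mathcal F$, with all members of size at least two, such that $Z(\mathcal F)=f(\xi)$.*

*Proof.* Write $f$ as a difference of two #P functions. The standard simulation of polynomial-time tests by circuits gives a circuit $C$ of NAND gates such that
$$f(\xi)=\sum_{u_0,\dots,u_k\in\{0,1\}}(-1)^{u_0}\,C(u_0,\dots,u_k).$$
The input $u_0$ selects one of the two tests.

For each input or gate $g$, take unknowns $g,\bar g\in\{0,1\}$ and the equation $g+\bar g=1$. For each gate $g=\neg(a\wedge b)$, take three further unknowns $r,r',r''\in\{0,1\}$ and the equations
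$$\bar a+\bar g+r=1,\qquad \bar b+\bar g+r'=1,\qquad \bar g+r+r'+r''=1.$$
For each value of $(a,b)$ these have exactly one solution, and in it $\bar g=ab$. Finally, add the equation saying that the output equals 1. The solutions of the whole system correspond bijectively to the accepted inputs.

Let $U$ be the set of equations. To each unknown attach the set of equations in which it occurs. Give this set weight $-1$ if the unknown is $u_0$, and weight $+1$ otherwise. The weight of a subfamily is the product of the weights of its members. Then $f(\xi)$ is the total weight of the exact covers of $U$.

Now adjoin every singleton of $U$, with weight $-1$. Suppose a packing of the old family leaves $h$ elements uncovered. Summing over its extensions by singletons multiplies its weight by $(1-1)^h$. So $f(\xi)$ is the total weight of all packings of the enlarged family.

Lastly, add to each set one or two new elements that belong to no other set. Choose their number so that the weight of the resulting set $v$ equals $(-1)^{|v|-1}$. This does not change which subfamilies are packings. ∎

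### (4.2) Stars and wheels

Take independent variables $\theta_c$ for $c\in U$, and $\alpha_{vc},\beta_{vc}$ for $c\in v\in\mathcal F$. Put
$$\gamma_{vc}=\alpha_{vc}+\beta_{vc}-\theta_c .$$
Let $\Sigma_0$ be the set of all these linear forms $\theta_c,\alpha_{vc},\beta_{vc},\gamma_{vc}$. Take three more variables $\theta_*,\alpha_*,\beta_*$, and put $\gamma_*=\alpha_*+\beta_*-\theta_*$. Set
$$\Sigma^+=\Sigma_0\cup\{\theta_*,\gamma_*\},\qquad\Sigma^-=\Sigma_0\cup\{\alpha_*,\beta_*\}.$$
We call the elements of $\Sigma^+\cup\Sigma^-$ *symbols*.

A matrix of linear forms is *additive* if its entries are $\rho_i+\kappa_j$ for some row forms $\rho_i$ and column forms $\kappa_j$. Its *shadow* is obtained by replacing each entry that is a symbol $\sigma$ by an indeterminate $z(\sigma)$, and every other entry by zero. We use three kinds of additive matrices.

**The star of $c\in U$.** Its rows and columns are indexed by $0$ and by the sets $v\ni c$. Put
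$$\rho_0=\theta_c,\quad\rho_v=\alpha_{vc},\qquad\kappa_0=0,\quad\kappa_v=\beta_{vc}-\theta_c.$$
The entries in positions $(0,0)$, $(v,0)$, $(0,v)$, $(v,v)$ are $\theta_c$, $\alpha_{vc}$, $\beta_{vc}$, $\gamma_{vc}$. The remaining entries $\alpha_{uc}+\beta_{vc}-\theta_c$, with $u\ne v$, are not symbols. So the shadow has determinant
$$z(\theta_c)\prod_{v\ni c}z(\gamma_{vc})\;-\;\sum_{v\ni c}z(\alpha_{vc})z(\beta_{vc})\prod_{u\ni c,\ u\ne v}z(\gamma_{uc}).\tag{4.1}$$

**The wheel of $v=\{c_1,\dots,c_p\}$.** This is an additive version of the truth-setting component in the classical reduction to three-dimensional matching [GJ]. Write $\theta_h,\alpha_h,\beta_h,\gamma_h$ for the four symbols attached to $(v,c_h)$, and call them group $h$. Form the cyclic sequence
$$(\sigma_1,\dots,\sigma_{4p})=(\theta_1,\alpha_1,\dots,\theta_p,\alpha_p,\ \gamma_1,\beta_1,\dots,\gamma_p,\beta_p).$$
Let $\tau_k=\sum_{l\le k}(-1)^{l-1}\sigma_l$. Since $\tau_{4p}=\tau_0=0$, we may read indices modulo $4p$. The rows of the wheel are indexed by even $k$, the columns by odd $l$, and the entries are $\tau_l-\tau_k$.

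**Lemma 4.** *With rows ordered $0,2,\dots,4p-2$ and columns ordered $1,3,\dots,4p-1$, the shadow of the wheel has determinant*
$$\prod_{c\in v}z(\theta_c)z(\gamma_{vc})\;-\;\prod_{c\in v}z(\alpha_{vc})z(\beta_{vc}).\tag{4.2}$$

*Proof.* The entries with $l=k+1$ are the $\theta_h$ and $\gamma_h$, and they fill the diagonal. The entries with $l=k-1$ are the $\alpha_h$ and $\beta_h$. They lie along a cycle of length $2p$, which has sign $-1$. It remains to show that no other entry is a symbol.

Any other entry is an alternating sum over an arc of the cyclic sequence, where the arc and its complement both have at least three terms. Different groups involve disjoint sets of variables. Within a group, the only linear relation up to scaling involves all four symbols. So it suffices to show that the arc splits at least two groups, since the entry then involves variables from both and is not a symbol.

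If every group is split, we are done because $p\ge2$. Otherwise, after passing to the complement if necessary, the arc misses some group. It then lies between the two pairs of adjacent terms that make up that group. This stretch contains exactly one pair from each other group. Having at least three terms, the arc meets two of these pairs, and so it splits two groups. ∎

**The switch.** This is the additive matrix $\begin{pmatrix}\theta_*&\beta_*\\ \alpha_*&\gamma_*\end{pmatrix}$. Its shadow has determinant
$$z(\theta_*)z(\gamma_*)-z(\alpha_*)z(\beta_*).\tag{4.3}$$

We now join all stars, all wheels and the switch. For each such block $g$, take a new variable $\omega_g$. Add it to the row forms of $g$, and subtract it from the column forms of $g$. All the row and column forms together define an additive matrix $\mathcal A$ of size
$$N=2+|U|+3\sum_{v\in\mathcal F}|v|=|\Sigma^+|=|\Sigma^-|.$$
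An entry that joins different blocks $g$ and $g'$ contains $\omega_g-\omega_{g'}$, so it is not a symbol. The shadow of $\mathcal A$ is therefore block diagonal. Its determinant $\Delta$ is the product of the expressions (4.1), (4.2) and (4.3), and in particular $\Delta\ne0$.

**Lemma 5.** *The coefficient of $\prod_{\sigma\in\Sigma^\pm}z(\sigma)$ in $\Delta$ is $\pm(-1)^{|\mathcal F|}Z(\mathcal F)$. Moreover,*
$$\sum_i\rho_i+\sum_j\kappa_j=\sum_{\sigma\in\Sigma^+}\sigma=\sum_{\sigma\in\Sigma^-}\sigma.\tag{4.4}$$

*Proof.* The switch supplies the sign $\pm$. Choose a term from each wheel, and let $\mathcal P$ consist of the sets $v$ for which the first term of (4.2) is chosen. Each $z(\theta_c)$ may occur only once, so $\mathcal P$ must be a packing.

Given a packing $\mathcal P$, there is exactly one way to complete the monomial from the stars. If $c$ is uncovered, we must take the first term of (4.1). If $c\in v\in\mathcal P$, we must take the term indexed by $v$. The resulting sign is
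$$\prod_{v\notin\mathcal P}(-1)\prod_{v\in\mathcal P}(-1)^{|v|}=(-1)^{|\mathcal F|}\prod_{v\in\mathcal P}(-1)^{|v|-1}.$$
Summing over $\mathcal P$ proves the first claim.

The empty packing gives a transversal of $\mathcal A$ whose entries are the elements of $\Sigma^+$, and another whose entries are the elements of $\Sigma^-$. Adding up their entries gives (4.4). ∎

### (4.3) Proof of Theorem 2

It remains to replace the variables by small integers without creating new coincidences. List the following linear forms:

- the differences of two row forms of $\mathcal A$;
- the differences of two column forms of $\mathcal A$;
- the nonzero differences between an entry of $\mathcal A$ and a symbol.

The forms of the first two kinds are nonzero, because $\Delta\ne0$. Every symbol is an entry, so the differences of distinct symbols are on the list. The list has length $\ell=O(N^3)$.

Assign values in $\{0,\dots,\ell\}$ to the variables one at a time. When the last variable of a listed form is assigned, that form vanishes for at most one value. So we can keep all listed forms nonzero, and this takes polynomial time.

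From now on the forms stand for their values. There are $O(N)$ variables, and the row and column forms have bounded coefficients. Hence there is an integer $E=O(N^4)$ that exceeds all $|\rho_i|$ and $|\kappa_j|$. Put
$$n=4E,\qquad I=\{E-\rho_i\},\qquad J=\{3E+\kappa_j\},\qquad S^\pm=2E+\Sigma^\pm .$$
These sets have $N$ elements each. We have $I\subset(0,2E)$ and $J\subset(2E,4E)$, and the elements of $S^\pm$ are positive. By (4.4), both quadruples are admissible.

The differences $j-i$ are the entries of $\mathcal A$ increased by $2E$. Put $z_{2E+\sigma}=z(\sigma)$ for each symbol $\sigma$, and set all other $z_h$ to zero. By our choice of values, $(z_{j-i})$ becomes the shadow of $\mathcal A$, up to the order of rows and columns. Lemmas 3 and 5 give
$$T(I,J,S^\pm)=\pm\,\zeta f(\xi),$$
where $\zeta$ is the product of $(-1)^{|\mathcal F|}$ and the signs of the two sorting permutations. We compute $\zeta$, and exchange $S^+$ and $S^-$ if $\zeta=-1$. ∎

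## §5. Cancellation-free formulas

### (5.1) Coefficients of quantum Schubert polynomials

**Theorem 3.** *Let $f\in\mathrm{GapP}$. From an input $\xi$ one can construct in polynomial time a 321-avoiding permutation $w$ and a squarefree monomial $x^aq^d$ such that*
$$[q^d]\,\widetilde{\mathfrak S}_w=f(\xi)\,\prod_R\ \sum_{l\in R}(x_l+x_{l+1}),\qquad c_w(a,d)=f(\xi).\tag{5.1}$$
*Here $R$ ranges over the maximal runs of consecutive integers in $\{l:d_l=1\}$.*

**Corollary 1.** *Under polynomial-time many-one reductions, both for all permutations and for 321-avoiding permutations:*

1. *the function $c_w(a,d)$ is GapP-complete;*
2. *deciding whether $c_w(a,d)>0$ is PP-complete;*
3. *deciding whether $c_w(a,d)=0$ is $\mathrm{C_=P}$-complete, and so is deciding whether $[q^d]\widetilde{\mathfrak S}_w=0$.*

Definition 2 extends to any basis $\{g_\lambda\}$ of $\mathbb Z[x]$. The algorithm then outputs a sign, an exponent $d$ and a label $\lambda$, which stand for the weight $\pm q^dg_\lambda$. The formula is cancellation-free if no pair $(d,\lambda)$ occurs with both signs.

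**Corollary 2.** *Suppose that, in some basis of $\mathbb Z[x]$, the quantum Schubert polynomials of 321-avoiding permutations have a cancellation-free formula. Then $\mathrm{PH}=\Sigma_2^p$.*

This applies, for example, to the expansion in classical Schubert polynomials.

*Proof of Theorem 3.* Construct $n,I,J,S^+,S^-$ by Theorem 2. The sign $\eta$ of Section (3.1) depends only on $n,I,J$, and is computable in polynomial time. Take $S=S^+$ if $\eta=1$, and $S=S^-$ otherwise. Then $\eta\,T(I,J,S)=f(\xi)$, and Theorem 1 gives the first identity with $q^d=Q$.

The second identity follows by taking $x^a=\prod_bx_{\min P_b}$. Finally, $w\in S_{m+2n}$, and $m+2n$ is polynomial in the length of $\xi$. ∎

*Proof of Corollary 1.* Hardness follows from (5.1). Membership follows from $c_w(a,d)\in\mathrm{GapP}$. For the last problem, use the GapP function $\sum_ac_w(a,d)^2$. ∎

*Proof of Corollary 2.* In a cancellation-free formula, $[q^d]\widetilde{\mathfrak S}_w\ne0$ holds exactly when some accepted word has exponent $d$. By (5.1), the set $\{\xi:f(\xi)\ne0\}$ then lies in NP for every $f\in\mathrm{GapP}$.

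In particular, for $g\in\#\mathrm P$, an NP oracle can test the equality $g(\xi)=k$. A nondeterministic machine can guess the answers to all #P queries of a computation and check them in this way. So $\mathrm P^{\#\mathrm P}\subseteq\Sigma_2^p$, and Toda's theorem finishes the proof. ∎

### (5.2) The monomial expansion

**Theorem 4.** *The following statements are equivalent:*

1. *quantum Schubert polynomials have a cancellation-free formula;*
2. *quantum Schubert polynomials of 321-avoiding permutations have a cancellation-free formula;*
3. UP = PP.

*Moreover, if $|c_w(a,d)|$ agrees with a #P function on 321-avoiding permutations, then* NP = PP.

Given Theorem 3, the argument is the one used for closure properties of #P in [OH].

*Proof.* Clearly (1) implies (2).

Assume (2). Counting the accepted words of weight $+x^aq^d$ computes $\max(c_w(a,d),0)$. By Theorem 3, the function $f^+=\max(f,0)$ is then in #P for every $f\in\mathrm{GapP}$.

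The characteristic function of $\{\xi:f(\xi)>0\}$ is $\chi=f^+-(f-1)^+$, so it lies in GapP. Hence $\chi=\chi^+$ lies in #P. This proves (3).

Assume (3). The set of tuples $(w,a,d,\epsilon,k)$ with $\epsilon=\pm1$ and $1\le k\le\epsilon\,c_w(a,d)$, where $k$ is written in binary, lies in PP. So each of its elements has a unique certificate that can be checked in polynomial time.

For a given $w$, accept the tuples $(a,d,\epsilon,k)$ in this set together with their certificates, and assign the weight $\epsilon x^aq^d$. These objects have polynomial length. Exactly $|c_w(a,d)|$ of them carry the monomial $x^aq^d$, and all of these have the correct sign. This proves (1).

For the last claim, Theorem 3 gives $|f|\in\#\mathrm P$ for every $f\in\mathrm{GapP}$. Then $g=1+|f|-|f-1|$ lies in GapP. It equals 2 when $f>0$, and 0 otherwise. So $g=|g|$ lies in #P, and $\{\xi:f(\xi)>0\}$ lies in NP. ∎

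**Remark.** The quantum double Schubert polynomial $\widetilde{\mathfrak S}_w(x,y)$ of [KM] specializes to $\widetilde{\mathfrak S}_w$ at $y=0$. A cancellation-free formula for its monomial expansion would give one for $\widetilde{\mathfrak S}_w$, by discarding the objects whose weight involves $y$. So it too would imply UP = PP. In particular, unless UP = PP, no polynomial-time condition selects a subset of the quantum bumpless pipe dreams that has the same sum and no cancelling monomials.

### (5.3) Further questions

$1^0$ The permutations in Theorem 3 have many descents. Does exact realization of GapP also hold for Grassmannian permutations? Our argument does not cover this case.

$2^0$ Our monomials involve both $x$ and $q$, and the proof depends on this. Does the specialization of $\widetilde{\mathfrak S}_w$ at $x=0$ have a cancellation-free formula?
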